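\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\centerline{\underline{#1}.}\medskip}
\newcommand{\st}[1]{\medskip\underline{#1}.}

\begin{document}

\centerline{\textbf{A Short Proof of Berge's Theorem on 1-Bridge Knots in Lens Spaces}}
\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Berge proved that a 1-bridge knot in a lens space with a surgery yielding $S^3$ can be isotoped into a minimally intersecting pair of meridian disks. His proof depends on the wave theorem of Homma, Ochiai and Takahashi and on the Cyclic Surgery Theorem, and Hedden's later proof depends on knot Floer homology. We give a short proof which treats all slopes at once. It uses only curves on a genus two surface and the existence of a standard diagram of $S^3$.
\end{abstract}

We give a short proof of the main structural result of Berge's paper [B1], which determines the position of a 1-bridge knot in a lens space having a surgery that yields $S^3$. This is Theorem 2 below. Our Theorems 1, 2 and 3 carry the numbers they have in [B1], and we begin with the construction that supplies the knots.

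\st{Theorem 1}
Let $S^3=H\cup_\Sigma H'$ be a genus two Heegaard splitting, and let $k\subset\Sigma$ be a simple closed curve which is a free generator of both $\pi_1(H)$ and $\pi_1(H')$. Then some integer surgery on $k$ yields a lens space.

\st{Proof}
Use the integer slope determined by $\Sigma$. Two meridian disks divide the new solid torus into two 2-handles, attached along $k$ to $H$ and to $H'$. In each handlebody a free generator such as $k$ crosses some meridian disk once [Z], so the 2-handle cancels a 1-handle and leaves a solid torus. Q.E.D.

\st{Remark}
This is the customary proof, and we claim no improvement on it. The core of the new solid torus meets each of the two resulting solid tori in an unknotted, that is, boundary-parallel, arc. The real work lies in describing such knots.

\st{Theorem 2}
Let $V\cup_F W$ be a genus one Heegaard splitting of $L(p,q)$, $p\geq1$, and let $v\subset V$ and $w\subset W$ be meridian disks whose boundaries cross in exactly $p$ points. Let $k$ be a knot meeting each of $V$ and $W$ in one unknotted arc. Suppose a non-trivial Dehn surgery on $k$, of any slope, yields $S^3$. Then $k$ either bounds a disk or is isotopic to the union of an arc properly embedded in $v$ and an arc properly embedded in $w$.

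\st{Remark}
For $p>1$ the surgery is automatically non-trivial. Berge's definition of a 1-bridge knot excludes knots that bound disks, and the torus $F$ is unique up to isotopy [BO]. So the statement above includes his.

\medskip
Berge reduces Theorem 2 to integer slopes by the Cyclic Surgery Theorem [CGLS]. He then applies the theorem of Homma, Ochiai and Takahashi that every nonstandard genus two diagram of $S^3$ has a wave [HOT], [NO]. See [BBL] for an account of this argument, following Saito. For integer slopes, Hedden [H] gave a different proof through knot Floer homology.

We use none of these results. Apart from elementary facts about curves and disks, the proof of Theorem 2 needs only Waldhausen's theorem [W] that every genus two splitting of $S^3$ has a standard diagram. That is a weaker statement than the wave theorem, and it says nothing about any given curves.

The idea is as follows. If $k$ is not in the desired position, then the boundary $\beta$ of a meridian disk of $W$ has an arc which leaves the boundary $\alpha$ of a meridian disk of $V$ and returns to the same side. This arc has a slope on a certain torus. The slope does not change if $\beta$ is replaced by a disjoint curve which also has such an arc. By a sequence of these replacements we reach a curve whose slope is visibly different, a contradiction.

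The closest earlier work is Berge's paper [B2]. He shows there that a nonpositive genus two diagram has a unique wave slope, and follows this slope through band sums. Lemmas 1 and 2 are variants of his observations. Lemma 3 is the classical outermost disk surgery. The choice made in Lemma 4 is in the spirit of Cho's surgery on primitive disks [C], and our chains of pairs are paths in the tree studied by Cho and McCullough [CM]. What we believe to be new is that Lemma 4 and two short inductions can take the place of the wave theorem.

\head{Definitions and Three Lemmas}

Throughout, $\Sigma$ is a closed orientable surface of genus two, and a \underline{curve} is an essential simple closed curve in $\Sigma$. Isotopic curves are regarded as equal. We place curves so that no two form a bigon and no three share a point, for instance by perturbing geodesics. For two curves this position is unique up to isotopy. Two curves are \underline{coherent} if all their crossings have the same sign. A \underline{meridian} of a handlebody bounded by $\Sigma$ is a curve which bounds a disk in it.

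Let $\alpha$ be a nonseparating curve. Cut $\Sigma$ along $\alpha$, and collapse the two boundary circles $\alpha^+$ and $\alpha^-$ to points, to obtain a torus $T_\alpha$. If $\alpha$ is a meridian of $H$, then $T_\alpha$ bounds the solid torus obtained by cutting $H$ along a disk bounded by $\alpha$. The slope which bounds a disk in this solid torus is called \underline{meridional}.

A \underline{returning arc} of a curve $\gamma$ at $\alpha$ is a component of $\gamma$, cut along $\alpha$, with both ends on the same side of $\alpha$. It gives a simple loop in $T_\alpha$. Returning arcs exist exactly when $\gamma$ and $\alpha$ are not coherent.

\st{Lemma 1}
Let $\alpha$ be a nonseparating curve.

(a) Every returning arc at $\alpha$ is essential in $T_\alpha$. All returning arcs of a curve $\gamma$ have the same slope $s_\alpha(\gamma)$. If $\gamma$ and $\delta$ are disjoint and both have returning arcs at $\alpha$, then $s_\alpha(\gamma)=s_\alpha(\delta)$.

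(b) If $\alpha$ and $\gamma$ are meridians of the same handlebody and they intersect, then $\gamma$ has a returning arc at $\alpha$, and $s_\alpha(\gamma)$ is meridional.

\st{Proof}
(a) The arcs of $\gamma$ have equally many ends on $\alpha^+$ and on $\alpha^-$, so there are equally many returning arcs on the two sides. Suppose one at $\alpha^+$ bounds a disk in $T_\alpha$. As there are no bigons, this disk contains the point $\alpha^-$, and hence a returning arc at $\alpha^-$. That arc bounds a smaller disk missing $\alpha^+$, which gives a bigon after all. So returning arcs are essential. Any returning arc of $\gamma\cup\delta$ at $\alpha^+$ is disjoint from any at $\alpha^-$, and disjoint essential loops in a torus are parallel. This proves the remaining claims.

(b) Choose disks bounded by $\alpha$ and $\gamma$ which meet only in arcs. An outermost arc in the disk of $\gamma$ cuts off a disk lying in the solid torus. The boundary of this disk is the loop of a returning arc, which is essential by (a). Q.E.D.

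\medskip
A \underline{pair} $B=\{\gamma,\delta\}$ of a handlebody consists of two disjoint, distinct, nonseparating meridians. Each has meridional slope on the torus of the other. Cutting $\Sigma$ along $B$ leaves a four-holed sphere $P$ with boundary circles $\gamma^\pm,\delta^\pm$.

A \underline{$B$-seam} is a properly embedded arc $\tau$ in $P$ joining a copy of $\gamma$ to a copy of $\delta$. A $B$-seam \underline{of a curve} $\alpha$ is one which is a component of $\alpha\cap P$. The \underline{sum} of $\tau$ is the band sum of $\gamma$ and $\delta$ along $\tau$, that is, the frontier in $P$ of a regular neighborhood of $\tau$ and the two circles it joins. It is a nonseparating meridian, and it forms a pair with each of $\gamma$ and $\delta$. The complement of that neighborhood is a pair of pants. Therefore:
\begin{equation}
\text{a curve in $P$ which misses $\tau$ and is not parallel to $\partial P$ is the sum of $\tau$.}\tag{$*$}
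\end{equation}
We say that $\alpha$ is \underline{mixed} for $B$ if it has two $B$-seams with different sums. Pairs $\{\gamma,\delta\}$ and $\{\gamma,\varepsilon\}$ are \underline{adjacent} if $\delta$ and $\varepsilon$ are disjoint and distinct.

\st{Lemma 2}
Let $\alpha$ be a curve and $B=\{\gamma,\delta\}$ a pair.

(a) If $\alpha$ is mixed for $B$, then it fails to be coherent with at least one of $\gamma,\delta$.

(b) If $\{\gamma,\varepsilon\}$ is adjacent to $B$, and $\alpha$ has a $B$-seam whose sum is not $\varepsilon$, then $\alpha$ has a $\{\gamma,\varepsilon\}$-seam whose sum is $\delta$.

\st{Proof}
(a) Suppose $\alpha$ is coherent with both. With suitable labels, each seam of $\alpha$ runs either from $\gamma^+$ to $\delta^-$ or from $\delta^+$ to $\gamma^-$. If there are any seams, both types occur, because $\alpha$ is closed. The sum of a seam of one type misses every seam of the other type. By $(*)$, all the sums are equal.

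(b) By $(*)$ the given seam crosses $\varepsilon$. Its segment from $\gamma$ to the first such crossing is a $\{\gamma,\varepsilon\}$-seam of $\alpha$ which misses $\delta$. Apply $(*)$ again. Q.E.D.

\st{Lemma 3}
Let $A=\{a_1,a_2\}$ be a pair of $H$, let $P$ be $\Sigma$ cut along $A$, and let $\alpha\notin A$ be a nonseparating meridian of $H$. After relabelling, some component $\omega$ of $\alpha\cap P$ cuts off a region $Q$ of $P$ bounded by $\omega$, by $a_2^+$, and by an arc of $a_1^+$ (all of $a_1^+$ if $\omega=\alpha$). The sum of any $A$-seam in $Q$ either equals $\alpha$ or crosses $\alpha$ fewer times than $a_1$ does.

In particular, a chain of adjacent pairs leads from $A$ to a pair containing $\alpha$.

\st{Proof}
If $\alpha$ misses $A$, it divides $P$ into two pairs of pants. As $\alpha$ is nonseparating, each has one copy of $a_1$ and one of $a_2$ in its boundary. Take either one as $Q$. The sum of a seam in $Q$ is then $\alpha$.

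Otherwise, an outermost arc in a disk bounded by $\alpha$ gives a component $\omega$ of $\alpha\cap P$ with both ends on one circle, say $a_1^+$. By Lemma 1(a), $\omega$ and $a_2$ cut $T_{a_1}$ into two annuli. Let $Q$ be the one not containing $a_1^-$. By $(*)$, the sum of a seam in $Q$ is isotopic to the union of $\omega$ and the arc of $a_1^+$ outside $Q$. Pushed slightly off $\omega$, this curve crosses $\alpha$ at least two fewer times than $a_1$ does.

For the last claim, replace $a_1$ by this sum and repeat. Q.E.D.

\head{A Standard Diagram Adapted to a Meridian}

From now on $S^3=H\cup_\Sigma H'$ is a genus two Heegaard splitting. A \underline{standard diagram} $(a_1,a_2;b_1,b_2)$ consists of a pair $\{a_1,a_2\}$ of $H$ and a pair $\{b_1,b_2\}$ of $H'$ such that $a_i$ crosses $b_i$ once and misses $b_j$ for $j\neq i$. By Waldhausen's theorem [W], there is one.

\st{Lemma 4}
For every nonseparating meridian $\alpha$ of $H$, there is a standard diagram such that either $\alpha=a_1$ or $\alpha$ is mixed for $\{b_1,b_2\}$.

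\st{Proof}
Assume that $\alpha$ belongs to no standard diagram, and choose one for which $\alpha$ has the fewest crossings with $a_1\cup a_2$. Take $\omega$ and $Q$ from Lemma 3, numbering the $b_i$ to match the $a_i$.

We claim that every seam in $Q$ meets $b_1\cup b_2$. Suppose one does not, and let $a_3$ be its sum. Then $a_3$ crosses each of $b_1$ and $b_2$ once, so it consists of two $\{b_1,b_2\}$-seams. Let $b_3$ be the sum of one of these. It misses $a_3$ and crosses $a_2$ once. Thus $(a_3,a_2;b_1,b_3)$ is a standard diagram. By Lemma 3 this contradicts our choice, and the claim follows.

In $P$, each $b_i$ is a single arc from $a_i^+$ to $a_i^-$. So $b_1\cup b_2$ meets $Q$ in one arc $e\subset b_2$ from $a_2^+$ to $\omega$, at most one arc $f$ from $a_1^+$ to $\omega$, and some \underline{chords}, which have both ends on $\omega$. There is at least one chord. Otherwise we could run beside $e$, then beside $\omega$, and if necessary beside $f$, to obtain a seam in $Q$ missing $b_1\cup b_2$.

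As there are no bigons, each chord separates $a_2^+$ from $a_1^+$ in $Q$. Let $g$ be the chord nearest $a_2^+$, and let $\omega_0$ be the arc of $\omega$ on the $a_2^+$ side of $g$. The two ends of $\omega_0$ lie on the same side of $g$. Its interior meets $b_1\cup b_2$ only at the end of $e$, and this point divides $\omega_0$ into two halves.

Suppose $g\subset b_2$. The crossings with $b_2$ at the ends of $\omega_0$ have opposite signs, so one of the halves is a returning arc at $b_2$. It misses $a_1\cup b_1$, whose complement in $T_{b_2}$ is a disk. This contradicts Lemma 1(a).

Hence $g\subset b_1$. The two halves are then seams of $\alpha$ joining the same side of $b_1$ to opposite sides of $b_2$. Up to sign, their sums are homologous to $b_1+b_2$ and $b_1-b_2$. So $\alpha$ is mixed for $\{b_1,b_2\}$. Q.E.D.

\head{Comparing the Two Slopes}

\st{Proposition}
Let $\alpha$ and $\beta$ be nonseparating meridians of $H$ and $H'$ respectively. If they are not coherent, then at least one of $s_\alpha(\beta)$ and $s_\beta(\alpha)$ is meridional.

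\st{Proof}
Suppose $s_\beta(\alpha)$ is not meridional. Take the standard diagram of Lemma 4, and put $B_0=\{b_1,b_2\}$. By Lemma 3 there is a chain $B_0,\dots,B_n$ of adjacent pairs of $H'$ with $\beta\in B_n$. Choose a shortest one, and say that $B_j$ is obtained from $B_{j-1}$ by replacing $\delta_j$ with $\varepsilon_j$. Then $\varepsilon_n=\beta$ if $n\geq1$. Also $\varepsilon_{j+1}\neq\delta_j$, since otherwise $B_{j-1}$ and $B_{j+1}$ would be equal or adjacent.

\smallskip
(i) \emph{For $1\leq j\leq n$, the curve $\alpha$ has a $B_{j-1}$-seam with sum $\varepsilon_j$.}
\smallskip

We argue by downward induction. Both curves of $B_{n-1}$ are meridional in $T_\beta$, so a returning arc of $\alpha$ at $\beta$ crosses both. It therefore contains a $B_{n-1}$-seam missing $\beta$, whose sum is $\beta$ by $(*)$. If $\alpha$ has a $B_j$-seam with sum $\varepsilon_{j+1}$, then, as $\varepsilon_{j+1}\neq\delta_j$, Lemma 2(b) gives a $B_{j-1}$-seam with sum $\varepsilon_j$. This proves (i).

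It follows that $\alpha\neq a_1$. Indeed $a_1$ has no $B_0$-seam, so (i) would force $\beta\in B_0$, and $a_1$ is coherent with both curves of $B_0$. Thus $\alpha$ is mixed for $B_0$.

\smallskip
(ii) \emph{For $0\leq j<n$, the curve $\alpha$ is mixed for $B_j$.}
\smallskip

We argue by upward induction. If $\alpha$ is mixed for $B_{j-1}$, then one of its $B_{j-1}$-seams has a sum other than $\varepsilon_j$. By Lemma 2(b) it has a $B_j$-seam with sum $\delta_j$. By (i) it also has one with sum $\varepsilon_{j+1}\neq\delta_j$. This proves (ii).

By (ii) and Lemma 2(a), for each $j<n$ some $\gamma_j\in B_j$ has a returning arc at $\alpha$. So does $\gamma_n=\beta$. Let $c$ be the boundary of a regular neighborhood of $a_1\cup b_1$ in $\Sigma$. It is a meridian of $H$, it misses $B_0$, and it separates $b_1$ from $b_2$. Since $\alpha$ meets both $b_1$ and $b_2$, it meets $c$. So $s_\alpha(c)$ is meridional by Lemma 1(b). Consecutive curves in the sequence $c,\gamma_0,\dots,\gamma_n$ are disjoint or equal, and Lemma 1(a) gives
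\[ s_\alpha(\beta)=s_\alpha(\gamma_n)=\dots=s_\alpha(\gamma_0)=s_\alpha(c). \]
Hence $s_\alpha(\beta)$ is meridional. Q.E.D.

\head{The Knots}

\st{Proof of Theorem 2}
Let $N$ be a thin tubular neighborhood of $k$. Choose meridian disks $v_0\subset V$ and $w_0\subset W$ missing $N$, so that $k\cap V$ and $k\cap W$ are unknotted in the balls obtained by cutting along these disks. Isotope them, away from $N$, until $\alpha=\partial v_0$ and $\beta=\partial w_0$ form no bigon in $F-N$.

Let $H$ be the closure of $V-N$, which is a genus two handlebody, and let $\Sigma=\partial H$. Let $m$ be the core of the annulus $\Sigma\cap N$, a meridian curve of $k$. The curves $\alpha$ and $\beta$ are nonseparating in $\Sigma$ and miss $m$. They form no bigon in $\Sigma$, since a bigon would have to contain the essential curve $m$.

The exterior of $k$ is $H$ with a 2-handle attached along $\beta$. This 2-handle and the solid torus of the surgery together form a handlebody $H'$ with $S^3=H\cup_\Sigma H'$. Cutting $H'$ along $w_0$ gives back the solid torus of the surgery. As the surgery is non-trivial, $m$ is essential and not meridional in $T_\beta$. Cutting $H$ along $v_0$ gives the exterior of an unknotted arc in a ball, which is a solid torus with longitude $m$. So $m$ is essential and not meridional in $T_\alpha$ as well.

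Suppose $\alpha$ and $\beta$ are not coherent. Their returning arcs miss $m$, so $s_\alpha(\beta)$ and $s_\beta(\alpha)$ are the slopes of $m$ in $T_\alpha$ and $T_\beta$. Neither is meridional, contrary to the Proposition.

Thus $\alpha$ and $\beta$ are coherent, and so they cross in exactly $p$ points. After an isotopy of $L(p,q)$ preserving $V$ and $W$, we may assume that $v_0=v$ and $w_0=w$. The curves cut $F$ into $p$ rectangles. If the two points of $k\cap F$ lie in the same rectangle, both arcs of $k$ are parallel to a segment in it, and $k$ bounds a disk. Otherwise, slide each of the two points to the corner of its rectangle at which the rectangle lies on the positive side of both $\alpha$ and $\beta$. These two corners are distinct points of $F$. The arc $k\cap V$ is now an unknotted arc in the ball $V$ cut along $v$, with both ends on the same copy of $v$. So it can be isotoped into $v$ with its ends fixed. In the same way, $k\cap W$ can be isotoped into $w$. Q.E.D.

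\medskip
Berge's uniqueness theorem follows by counting.

\st{Theorem 3}
If two oriented knots in $L(p,q)$ satisfy the hypotheses of Theorem 2 and are homologous, then they are isotopic.

\st{Proof}
Write $F=\mathbb R^2/\mathbb Z^2$, with $\partial v$ and $\partial w$ the subgroups in the directions of primitive vectors $u$ and $u'$. Their intersection $G$ has order $p$. By Theorem 2, each of the knots runs through $v$ from some $x\in G$ to some $y\in G$ and returns through $w$, where $x=y$ stands for the knot bounding a disk. Translations of $F$ extend to isotopies of $L(p,q)$, so the knot is determined by $y-x$. There are thus at most $p$ oriented knots of this form. Given $z\in\mathbb Z^2$, write $z=su+tu'$ with $s,t$ real. The knot with $x=0$ and $y=su$ represents the class of $z$ in $H_1(L(p,q))=\mathbb Z^2/\langle u,u'\rangle$. So all $p$ classes occur, and each contains exactly one such knot. Q.E.D.

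\st{References}

\begin{itemize}
\item[{[BBL]}] K. L. Baker, D. Buck and A. G. Lecuona, \emph{Some knots in $S^1\times S^2$ with lens space surgeries}, arXiv:1302.7011.
\item[{[B1]}] J. Berge, \emph{Some knots with surgeries yielding lens spaces}, manuscript circa 1990, arXiv:1802.09722.
\item[{[B2]}] J. Berge, \emph{Distinguished waves and slopes in genus two}, arXiv:2011.11697.
\item[{[BO]}] F. Bonahon and J.-P. Otal, \emph{Scindements de Heegaard des espaces lenticulaires}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 451--466.
\item[{[C]}] S. Cho, \emph{Homeomorphisms of the 3-sphere that preserve a Heegaard splitting of genus two}, Proc. Amer. Math. Soc. 136 (2008), 1113--1123.
\item[{[CM]}] S. Cho and D. McCullough, \emph{The tree of knot tunnels}, Geom. Topol. 13 (2009), 769--815.
\item[{[CGLS]}] M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987), 237--300.
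\item[{[H]}] M. Hedden, \emph{On Floer homology and the Berge conjecture on knots admitting lens space surgeries}, Trans. Amer. Math. Soc. 363 (2011), 949--968.
\item[{[HOT]}] T. Homma, M. Ochiai and M. Takahashi, \emph{An algorithm for recognizing $S^3$ in 3-manifolds with Heegaard splittings of genus two}, Osaka J. Math. 17 (1980), 625--648.
\item[{[NO]}] S. Negami and K. Okita, \emph{The splittability and triviality of 3-bridge links}, Trans. Amer. Math. Soc. 289 (1985), 253--280.
\item[{[W]}] F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology 7 (1968), 195--203.
\item[{[Z]}] H. Zieschang, \emph{\"Uber einfache Kurven auf Vollbrezeln}, Abh. Math. Sem. Univ. Hamburg 25 (1962), 231--250.
\end{itemize}

\end{document}
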